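\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\dn}{\downarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}

\begin{document}

\title{\bf Tridiagonal pairs of $q$-Racah type and\\ a complete set of relations for the four split maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
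Let $A,A^*$ be a tridiagonal pair of $q$-Racah type over an algebraically closed field, with parameters $q,a,b$. Its four split decompositions are the eigenspace decompositions of four maps $K,B,K^\dn,B^\dn$. Bockting-Conrad proved that $K$ and $B$ satisfy a quadratic equation, and by symmetry there are four such equations. We determine exactly when they generate every polynomial relation among $K,B,K^\dn,B^\dn$ that holds for all pairs with the given parameters. They do so if and only if the parameters allow pairs of arbitrarily large diameter and neither $a^2b^2$ nor $a^2b^{-2}$ is among $q^{\pm4},q^{\pm6},\ldots$. In this case we give a basis for the algebra generated by the four maps, and we show that $K,B^\dn$ generate a free algebra. In the exceptional cases we display a new relation. In characteristic zero we extend the presentation to include $A$ and $A^*$. Finally, we extend the quadratic equation to tridiagonal pairs of every type, over every field.
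\end{abstract}

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\K$, except in Section \ref{sec:all}, where the field is arbitrary. Our subject is the following notion, due to Ito, Tanabe, and Terwilliger.

\begin{definition}\label{def:tdp}
\cite[Definition 1.1]{ITT}. Let $V$ be a nonzero finite-dimensional vector space. Linear maps $A,A^*$ from $V$ to $V$ form a {\it tridiagonal pair} (or {\it TD pair}) if they have the following properties.
\begin{enumerate}
\item[(i)] Both maps are diagonalizable.
\item[(ii)] The eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item[(iii)] The eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iv)] The only subspaces invariant under both maps are $0$ and $V$.
\end{enumerate}
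Here and below, a subspace whose index is out of range is zero.
\end{definition}

One always has $d=\delta$ \cite[Lemma 4.5]{ITT}, and $d$ is called the {\it diameter}. TD pairs come from the study of $Q$-polynomial distance-regular graphs. Over $\K$ they are classified in \cite{INT}. Write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and $\theta_i^*$ for that of $A^*$ on $V^*_i$. In the most general family, called {\it $q$-Racah},
\begin{equation}\label{eq:theta}
\theta_i=aq^{d-2i}+a^{-1}q^{2i-d},\qquad \theta^*_i=bq^{d-2i}+b^{-1}q^{2i-d}\qquad(0\le i\le d),
\end{equation}
where $q,a,b$ are nonzero and $q^4\ne1$.

Each of the two lists of eigenspaces can be read in either direction. This gives four {\it split decompositions} of $V$:
\begin{equation}\label{eq:U}
\begin{aligned}
U^{(1)}_i&=(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d),\\
U^{(2)}_i&=(V^*_{d-i}+\cdots+V^*_d)\cap(V_0+\cdots+V_{d-i}),\\
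U^{(3)}_i&=(V^*_0+\cdots+V^*_i)\cap(V_0+\cdots+V_{d-i}),\\
U^{(4)}_i&=(V^*_{d-i}+\cdots+V^*_d)\cap(V_i+\cdots+V_d).
\end{aligned}
\end{equation}
The {\it split maps} $K,B^\dn,B,K^\dn$ act as $q^{d-2i}$ on $U^{(1)}_i,U^{(2)}_i,U^{(3)}_i,U^{(4)}_i$, respectively \cite{ITaug,Ttwist}. Bockting-Conrad \cite{BC2} used her double lowering operator $\psi$ \cite{BC1} to build two actions of $U_q(\mathfrak{sl}_2)$ on $V$. By comparing them she found \cite[Theorem 9.9]{BC2} that
\begin{equation}\label{eq:BC}
aK^2-\frac{a^{-1}q-aq^{-1}}{q-q^{-1}}\,KB-\frac{aq-a^{-1}q^{-1}}{q-q^{-1}}\,BK+a^{-1}B^2=0.
\end{equation}
By symmetry there are companion equations for the pairs $K^\dn,B^\dn$ and $K,K^\dn$ and $B,B^\dn$. We call these the {\it four quadratic equations}.

Several later papers build on (\ref{eq:BC}). Bockting-Conrad and Terwilliger \cite{BCT} identified the abstract algebra defined by (\ref{eq:BC}) and the equations linking $A$ to $K,B$. Bockting-Conrad \cite{BC3} factored the transition map from $\{U_i^{(1)}\}$ to $\{U_i^{(3)}\}$ into $q$-exponentials. Terwilliger described $\psi$ by an $L$-operator \cite{TL}, obtained actions of the $q$-tetrahedron algebra from $A,K,B,\psi$ \cite{Ttet}, and described the effect of the Lusztig automorphism on all four split maps \cite{Ttwist}. To our knowledge, it has not been determined whether the known equations are complete, or how $K$ and $B^\dn$ are related. We settle both questions for polynomial relations.

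Fix $q,a,b$. By a {\it relation} we mean a noncommutative polynomial that vanishes for every TD pair satisfying (\ref{eq:theta}), of every diameter $d\geq 1$. Consider two conditions.
\begin{enumerate}
\item[(C1)] $q$ is not a root of unity, and neither $a^2$ nor $b^2$ is an integral power of $q^2$.
\item[(C2)] Neither $a^2b^2$ nor $a^2b^{-2}$ is among $q^{\pm4},q^{\pm6},q^{\pm8},\ldots$.
\end{enumerate}
Condition (C1) says exactly that (\ref{eq:theta}) is realized by TD pairs of arbitrarily large diameter. Our main result, Theorem \ref{thm:main}, is as follows.
\begin{quote}
{\it The four quadratic equations generate the ideal of all relations among $K,B,K^\dn,B^\dn$ if and only if {\rm (C1)} and {\rm (C2)} hold.}
\end{quote}
In that case, the products of a word in $K,B^\dn$ with a word in $B,K^\dn$ form a basis modulo the relations. In particular $K$ and $B^\dn$ satisfy no relation at all; Theorem \ref{thm:free} gives the exact range of this freeness. When (C1) holds and (C2) fails, we exhibit an extra relation (Proposition \ref{prop:extra}). In characteristic zero we also find defining relations for the six maps $A,A^*,K,B,K^\dn,B^\dn$ (Theorem \ref{thm:six}). In another direction, we remove the $q$-Racah hypothesis from (\ref{eq:BC}) (Theorem \ref{thm:all}). Bockting-Conrad has lectured on the Racah case \cite{BC4}, and we claim no priority for that case of Theorem \ref{thm:all}.

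Our method is to pass from a TD pair on $V$ to one on $V\oplus V$, by a construction of Baseilhac \cite{Bas}. The new split maps turn out to be $2\times2$ matrices of polynomials in the old ones. Hence an $L$-operator acts on the ideal of relations. A relation of least degree is a singular vector for this action. We constrain its shape by adapting Tarasov's irreducibility argument \cite{Tar} (see \cite[Section 3.3]{Molev}), and then exclude it by taking residues.

Here is the plan. Sections \ref{sec:prelim} and \ref{sec:ideal} fix the notation. Sections \ref{sec:double} and \ref{sec:T} develop the doubling construction. Sections \ref{sec:basis} and \ref{sec:indep} treat spanning and linear independence, and Section \ref{sec:extra} treats the exceptional parameters. The main theorems are in Section \ref{sec:main}. Section \ref{sec:six} brings in $A,A^*$, and Section \ref{sec:all} concerns arbitrary TD pairs.

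\section{Preliminaries}\label{sec:prelim}

A {\it TD system} is a TD pair together with lists of eigenspaces as in Definition \ref{def:tdp}. Let $\cC$ be the class of TD systems over $\K$ that have diameter $d\ge1$ and satisfy (\ref{eq:theta}) for our fixed $q,a,b$. We abbreviate
\[
\qn{n}=q^n-q^{-n},\qquad h=\qn{1}.
\]
To treat the four split maps uniformly we use the following table, in which $z_j=a_j/b_j$.
\begin{center}
\begin{tabular}{c|cccc}
$j$&1&2&3&4\\ \hline
$X_j$&$K$&$B^\dn$&$B$&$K^\dn$\\
$a_j$&$a$&$a^{-1}$&$a^{-1}$&$a$\\
$b_j$&$b$&$b^{-1}$&$b$&$b^{-1}$\\
$z_j$&$ab^{-1}$&$a^{-1}b$&$a^{-1}b^{-1}$&$ab$
\end{tabular}
\end{center}
Let $\theta_i^{(j)},\theta_i^{*(j)}$ be given by (\ref{eq:theta}) with $a_j,b_j$ in place of $a,b$. By \cite[Theorem 4.6]{ITT}, for each $j$ we have
\begin{equation}\label{eq:split}
V=\bigoplus_{i=0}^dU_i^{(j)},\qquad (A-\theta_i^{(j)})U^{(j)}_i\subseteq U^{(j)}_{i+1},\qquad (A^*-\theta_i^{*(j)})U^{(j)}_i\subseteq U^{(j)}_{i-1}.
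\end{equation}
For a given $j$, let $R$ and $L$ act on $U_i^{(j)}$ as $A-\theta_i^{(j)}$ and $A^*-\theta_i^{*(j)}$. Then $X_jR=q^{-2}RX_j$ and $X_jL=q^2LX_j$. Equivalently \cite[Section 1.1]{ITaug},
\begin{equation}\label{eq:weyl}
\frac{qX_jA-q^{-1}AX_j}{h}=a_jX_j^2+a_j^{-1},\qquad \frac{qA^*X_j-q^{-1}X_jA^*}{h}=b_jX_j^2+b_j^{-1}.
\end{equation}

We will need part of the classification of TD systems.

\begin{lemma}\label{lem:class}
{\rm \cite[Theorems 1.3, 1.6]{NT}, \cite[Theorem 3.1]{INT}.} For a TD system over $\K$, the space $U_0^{(1)}=V_0^*$ has dimension one. Let $\zeta_i$ be the scalar by which $L^iR^i$ acts on it, where $j=1$. Then $\zeta_d\ne0$ and
\begin{equation}\label{eq:ineq}
\sum_{i=0}^d\zeta_i\prod_{k=i+1}^d(\theta_0-\theta_k)(\theta^*_0-\theta^*_k)\ne0.
\end{equation}
The scalars $\theta_i,\theta^*_i,\zeta_i$ $(0\le i\le d)$ determine the TD system up to isomorphism.
\end{lemma}

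\section{The ideals $\cI$ and $\cJ$}\label{sec:ideal}

In this section we put our question in algebraic form.

\begin{definition}
Let $\cF$ be the free $\K$-algebra on letters $y_1,y_2,y_3,y_4$, graded by word length. It acts on each member of $\cC$, with $y_j$ acting as $b_jX_j$. Let $\cI$ be the ideal of elements that act as zero on every member of $\cC$. For $j\ne k$ put
\[
Z_{jk}=q(y_j-y_k)(z_jy_j-z_ky_k)-q^{-1}(z_jy_j-z_ky_k)(y_j-y_k).
\]
Let $\cJ$ be the ideal generated by $Z_{13},Z_{14},Z_{23},Z_{24}$.
\end{definition}

Note that $Z_{jk}=Z_{kj}$ and
\begin{equation}\label{eq:Zexp}
Z_{jk}=hz_jy_j^2+hz_ky_k^2+(q^{-1}z_j-qz_k)y_jy_k+(q^{-1}z_k-qz_j)y_ky_j.
\end{equation}
The generators of $\cJ$ are the four quadratic equations.

\begin{lemma}\label{lem:JI}
We have $\cJ\subseteq\cI$.
\end{lemma}
\begin{proof}
The element $Z_{13}$ acts as $bh$ times the left side of (\ref{eq:BC}). Reversing the list $\{V_i^*\}$ gives $Z_{24}$. Next consider the pair $A^*,A$ with both lists reversed. It has parameters $q^{-1},b,a$, and its maps $K,B$ are our $K,K^\dn$. For this pair, (\ref{eq:BC}) says that $Z_{14}$ acts as zero. Reversing the list $\{V_i\}$ now gives $Z_{23}$.
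\end{proof}

\begin{lemma}\label{lem:notC1}
If {\rm (C1)} fails, then $\cI$ contains a nonzero polynomial in $y_1$, and $\cI\neq\cJ$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:diff}
\theta_i-\theta_k=\qn{k-i}(aq^{d-i-k}-a^{-1}q^{i+k-d}),
\end{equation}
and similarly for $\theta^*_i-\theta^*_k$. These scalars are nonzero for $i\ne k$, so the diameters in $\cC$ are bounded. Thus one nonzero polynomial annihilates $K$ throughout $\cC$. It is not in $\cJ$, because identifying the four letters sends $\cJ$ to zero.
\end{proof}

\section{The double of a TD system}\label{sec:double}

\begin{assump}\label{assump}
From here to the end of Section \ref{sec:extra}, condition (C1) is in force.
\end{assump}

By (\ref{eq:diff}), the $\theta_i$ are distinct for every $d$, and so are the $\theta_i^*$. We will also use the following consequence of (C1):
\begin{equation}\label{eq:ratio}
z_k/z_j\text{ is not an integral power of }q^2\qquad(j\in\{1,2\},\ k\in\{3,4\}).
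\end{equation}
It is convenient to drop irreducibility for a while.

\begin{definition}
A {\it frame} of diameter $d\ge0$ is a finite-dimensional space $V$ with maps $A,A^*$ and subspaces $U_i^{(j)}$, possibly zero, that satisfy (\ref{eq:split}) for $1\le j\le4$. We define $X_j,R,L$ and the action of $\cF$ as before. The {\it trivial frame} has $V=\K$ and $d=0$. On it $\cF$ acts by the homomorphism $\varepsilon:\cF\to\K$, $y_j\mapsto b_j$.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $V$ be a frame of diameter $d$.
\begin{enumerate}
\item[\rm (i)] If $U_0^{(1)}\ne0$ and $V$ is irreducible under $A,A^*$, then $V$ is a TD system satisfying {\rm (\ref{eq:theta})}, and the $U_i^{(j)}$ are its split decompositions.
\item[\rm (ii)] If $Y\subseteq V$ is invariant under $A,A^*$, then $Y=\bigoplus_i(Y\cap U_i^{(j)})$ for each $j$. Hence $Y$ and $V/Y$ are frames.
\end{enumerate}
\end{lemma}
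\begin{proof}
By (\ref{eq:split}), the maps $A,A^*$ are block triangular with distinct scalar diagonal blocks, so they are diagonalizable. Put $V_i=\ker(A-\theta_i)$ and $V_i^*=\ker(A^*-\theta_i^*)$. Then $\sum_{k\ge i}U_k^{(j)}$ is the sum of the eigenspaces of $A$ for $\theta_i^{(j)},\ldots,\theta_d^{(j)}$. Likewise $\sum_{k\le i}U_k^{(j)}$ is the sum of the eigenspaces of $A^*$ for $\theta_0^{*(j)},\ldots,\theta_i^{*(j)}$. This gives (\ref{eq:U}), and shows that $V_i,V_{d-i},V^*_i,V^*_{d-i}$ all have the dimension of $U_i^{(1)}$. Taking $j=1,2$ in (\ref{eq:split}) gives
\[
A^*V_i\subseteq\sum_{k\ge i-1}V_k,\qquad A^*V_i\subseteq\sum_{k\le i+1}V_k.
\]
So $A^*$ acts tridiagonally on $\{V_i\}$, and similarly $A$ acts tridiagonally on $\{V^*_i\}$.

(i) The spaces $V_0,V_d$ are nonzero. If $V_i=0$ with $0<i<d$, then $V_0+\cdots+V_{i-1}$ is a proper nonzero invariant subspace. So all $V_i$ and $V_i^*$ are nonzero.

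(ii) Write $Y^*_{\le i}=Y\cap(V^*_0+\cdots+V^*_i)$, and define $Y^*_{>i},Y_{\le i},Y_{>i}$ in the same way. The decompositions for $j=1,2$ show that $Y^*_{\le i}\cap Y_{>i}=0$ and $Y^*_{>i}\cap Y_{\le i}=0$. The four dimensions add up to $2\dim Y$. Therefore $Y=Y^*_{\le i}\oplus Y_{>i}=Y^*_{>i}\oplus Y_{\le i}$ for all $i$, which proves the claim for $j=1,2$. The cases $j=3,4$ are the same with $\{V_i\}$ reversed.
\end{proof}

Call $u\in\K$ {\it admissible} if $u\notin\{0,z_1,z_2,z_3,z_4\}$. The admissible scalars are closed under inversion. Given a frame $V$ and an admissible $u$, define maps on $V\oplus V$ by
\begin{equation}\label{eq:double}
A'=\begin{pmatrix}qA&hu^{-1}\\-hu&q^{-1}A\end{pmatrix},\qquad
A^{*\prime}=\begin{pmatrix}q^{-1}A^*&-h\\h&qA^*\end{pmatrix}.
\end{equation}
Up to normalization, this is one step of the tensor product construction in \cite{Bas}. For a given $j$ and $v\in V$, define the column vectors
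\[
v^\sharp=(v,\,-b_jX_jv)^t,\qquad v^\flat=(v,\,-ua_jX_jv)^t.
\]

\begin{lemma}\label{lem:double}
The maps $A',A^{*\prime}$ and the subspaces $(U_i^{(j)})^\sharp+(U_{i-1}^{(j)})^\flat$ form a frame of diameter $d+1$, which we call the {\em double of $V$ at $u$}. Its split maps satisfy
\begin{equation}\label{eq:Xprime}
X_j'v^\sharp=q(X_jv)^\sharp,\qquad X_j'v^\flat=q^{-1}(X_jv)^\flat\qquad(v\in V).
\end{equation}
\end{lemma}
\begin{proof}
Since $ua_j\neq b_j$, we have $V\oplus V=V^\sharp\oplus V^\flat$. Fix $j$, and let $\theta_i',\theta_i^{*\prime}$ be the scalars $\theta^{(j)}_i,\theta^{*(j)}_i$ for diameter $d+1$. Take $v\in U_i^{(j)}$, and put $x=a_jq^{d-2i}$, $y=b_jq^{d-2i}$. Then
\[
Av=(x+x^{-1})v+Rv,\qquad \theta'_i=qx+q^{-1}x^{-1},\qquad\theta'_{i+1}=q^{-1}x+qx^{-1}.
\]
The same formulas hold with $A^*,L,y,\theta^{*\prime}$ in place of $A,R,x,\theta'$. Comparing coordinates gives
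\begin{equation}\label{eq:RL}
\begin{aligned}
(A'-\theta'_i)v^\sharp&=q(Rv)^\sharp+h(x^{-1}-u^{-1}y)v^\flat,\\
(A'-\theta'_{i+1})v^\flat&=q(Rv)^\flat,\\
(A^{*\prime}-\theta^{*\prime}_i)v^\sharp&=q^{-1}(Lv)^\sharp,\\
(A^{*\prime}-\theta^{*\prime}_{i+1})v^\flat&=q^{-1}(Lv)^\flat+h(ux-y^{-1})v^\sharp.
\end{aligned}
\end{equation}
This proves (\ref{eq:split}) for the double, and (\ref{eq:Xprime}) follows.
\end{proof}

\begin{lemma}\label{lem:irred}
Let $V$ be a member of $\cC$ or the trivial frame. For all but finitely many $u$, the double of $V$ at $u$ belongs to $\cC$. In particular $\cC$ has members of every positive diameter.
\end{lemma}
\begin{proof}
Write $u=s^2$ and conjugate by ${\rm diag}(s,1)$. Then (\ref{eq:double}) becomes
\begin{equation}\label{eq:gauge}
A'=\begin{pmatrix}qA&hs^{-1}\\-hs&q^{-1}A\end{pmatrix},\qquad
A^{*\prime}=\begin{pmatrix}q^{-1}A^*&-hs\\hs^{-1}&qA^*\end{pmatrix}.
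\end{equation}
The maps $sA'$, $s(A')^2$, $sA^{*\prime}$, $s(A^{*\prime})^2$ are polynomial in $s$. At $s=0$ they are nonzero multiples of $E_{12}$, $AE_{12}$, $E_{21}$, $A^*E_{21}$, where $E_{12},E_{21}$ are matrix units. By Burnside's theorem $A,A^*$ generate ${\rm End}(V)$, so these four values generate ${\rm End}(V\oplus V)$. Generation is a Zariski open condition, so it holds for all but finitely many $s$. Now apply Lemma \ref{lem:frame}(i).
\end{proof}

\section{The homomorphism $T$}\label{sec:T}

We keep Assumption \ref{assump}. Our next task is to express doubling inside $\cF$. Regard $u$ as an indeterminate, and put
\[
\omega_j=uz_j,\qquad \alpha_j=q^{-1}-q\omega_j,\qquad\delta_j=q-q^{-1}\omega_j.
\]

\begin{definition}
Let $T$ be the algebra homomorphism from $\cF$ to the $2\times2$ matrices over $\cF\otimes\K(u)$ given by
\[
T(y_j)=\frac1{1-\omega_j}\begin{pmatrix}\alpha_jy_j&-h\\h\omega_jy_j^2&\delta_jy_j\end{pmatrix}.
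\]
Write $T_{11}f,T_{12}f,T_{21}f,T_{22}f$ for the entries of $T(f)$. A subspace $\mathcal S\subseteq\cF$ is {\it stable} if these entries lie in $\mathcal S\otimes\K(u)$ for all $f\in\mathcal S$.
\end{definition}

If $f$ lies in a stable subspace, then so does every Laurent coefficient of every entry of $T(f)$, at any point. Products and intersections of stable subspaces are stable. The maps $T_{11},T_{22}$ preserve degree, $T_{12}$ lowers it by one, and $T_{21}$ raises it by one.

\begin{lemma}\label{lem:power}
For $n\ge0$,
\begin{equation}\label{eq:power}
T(y_j^n)=\frac1{1-\omega_j}\begin{pmatrix}(q^{-n}-q^n\omega_j)y_j^n&-\qn ny_j^{n-1}\\ \qn n\omega_jy_j^{n+1}&(q^n-q^{-n}\omega_j)y_j^n\end{pmatrix}.
\end{equation}
Each $f\in\cF$ acts on the double of a frame $V$ at $u$ as the matrix $T(f)$ evaluated on $V$.
\end{lemma}
\begin{proof}
The matrix on the right multiplies the column $(1,-y_j)^t$ by $(qy_j)^n$, and the column $(1,-\omega_jy_j)^t$ by $(q^{-1}y_j)^n$. Thus it is the $n$th power of the matrix for $n=1$. Comparison with (\ref{eq:Xprime}) gives the second assertion.
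\end{proof}

Let $\sigma$ be the automorphism of $\cF$ that multiplies each letter by $q$.

\begin{prop}\label{prop:stable}
The ideal $\cI$ is stable and graded, and $\varepsilon(\cI)=0$.
\end{prop}
\begin{proof}
Let $f\in\cI$, and let $V$ be a member of $\cC$ or the trivial frame. By Lemmas \ref{lem:irred} and \ref{lem:power}, the entries of $T(f)$ vanish on $V$ for all but finitely many $u$, and hence identically. So $\cI$ is stable, and $\varepsilon$ annihilates the entries of $T(f)$. At $u=0$ the matrices $T(y_j)$ are upper triangular, and $T_{22}$ becomes $\sigma$. Thus $\sigma(\cI)\subseteq\cI$ and $\varepsilon(\sigma(\cI))=0$. As $q$ is not a root of unity, $\cI$ is graded and $\sigma(\cI)=\cI$.
\end{proof}

\begin{cor}\label{cor:min}
Let $\mathcal S$ be a graded stable subspace with $\mathcal S\cap\cI\ne0$. Then $\mathcal S\cap\cI$ contains a nonzero homogeneous $f$ of positive degree with $T_{12}f=0$.
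\end{cor}
\begin{proof}
Take a nonzero homogeneous $f\in\mathcal S\cap\cI$ of least degree.
\end{proof}

We now find some elements killed by $T_{12}$.

\begin{lemma}\label{lem:Z}
For $j\ne k$ and $Z=Z_{jk}$ we have $T_{12}Z=0$ and
\[
T_{11}Z=\frac{\alpha_j\alpha_k}{(1-\omega_j)(1-\omega_k)}\,Z,\qquad
T_{22}Z=\frac{\delta_j\delta_k}{(1-\omega_j)(1-\omega_k)}\,Z.
\]
\end{lemma}
\begin{proof}
Put $c_{jk}=q^{-1}\omega_j-q\omega_k$. By (\ref{eq:Zexp}),
\[
uZ=h\omega_jy_j^2+h\omega_ky_k^2+c_{jk}y_jy_k+c_{kj}y_ky_j.
\]
Apply $T$ and clear denominators. The three claims reduce, in order, to
\begin{align*}
\qn2\omega_j(1-\omega_k)+c_{jk}\alpha_j+c_{kj}\delta_j&=0,\\
(1-\omega_k)(q^{-2}-q^2\omega_j)-hc_{kj}&=\alpha_j\alpha_k,\\
(1-\omega_k)(q^2-q^{-2}\omega_j)-hc_{jk}&=\delta_j\delta_k,
\end{align*}
together with the same identities with $j,k$ exchanged. Each is verified by expanding.
\end{proof}

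\begin{lemma}\label{lem:W}
Let $j\ne k$ and $n\ge1$. If $z_k\ne q^{2n-2}z_j$, then $T_{12}$ is injective on the span of the words $y_j^iy_k^{n-i}$ $(0\le i\le n)$. If $z_k=q^{2n-2}z_j$, then
\begin{equation}\label{eq:W}
W=\sum_{i=0}^n(-1)^iq^{-i(n-1)}\frac{\qn n\qn{n-1}\cdots\qn{n-i+1}}{\qn1\qn2\cdots\qn i}\,y_j^iy_k^{n-i}
\end{equation}
satisfies $T_{12}W=0$ and $T_{22}W=q^n(1-q^{-2}\omega_j)(1-\omega_k)^{-1}W$.
\end{lemma}
\begin{proof}
By (\ref{eq:power}), $T_{12}$ kills $\sum_ic_iy_j^iy_k^{n-i}$ if and only if
\[
c_i\qn{n-i}(q^{-i}-q^i\omega_j)+c_{i+1}\qn{i+1}(q^{n-1-i}-q^{i+1-n}\omega_k)=0\qquad(0\le i<n).
\]
The two linear polynomials in $u$ are proportional exactly when $z_k=q^{2n-2}z_j$. If they are not, then all $c_i$ vanish. If they are, the condition reads $c_i\qn{n-i}=-q^{n-1}c_{i+1}\qn{i+1}$, and the coefficients of $W$ satisfy it. By this recurrence and (\ref{eq:power}), the coefficient of $y_j^iy_k^{n-i}$ in $(1-\omega_j)(1-\omega_k)T_{22}W$ is $c_i$ times
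\[
(q^i-q^{-i}\omega_j)(q^{n-i}-q^{n+i-2}\omega_j)+q^{n-1}\qn i\qn{i-1}\omega_j
=q^n(1-\omega_j)(1-q^{-2}\omega_j).\qedhere
\]
\end{proof}

\section{A basis for $\cF/\cJ$}\label{sec:basis}

Assumption \ref{assump} remains in force. We first treat two letters at a time.

\begin{prop}\label{prop:two}
Let $j\in\{1,2\}$ and $k\in\{3,4\}$. The words $y_j^ry_k^s$ $(r,s\ge0)$ form a basis for $\K\langle y_j,y_k\rangle/(Z_{jk})$, and they are linearly independent modulo $\cI$. In particular, every relation between $K$ and $B$ is a consequence of {\rm (\ref{eq:BC})}.
\end{prop}
\begin{proof}
The span of these words is graded and stable. It meets $\cI$ trivially by Corollary \ref{cor:min}, Lemma \ref{lem:W}, and (\ref{eq:ratio}). Hence the words are also independent modulo $Z_{jk}$. Since $z_j\ne z_k$, the elements $y_j-y_k$ and $z_jy_j-z_ky_k$ generate $\K\langle y_j,y_k\rangle$. Modulo $Z_{jk}$ they commute up to a nonzero scalar. So the degree $n$ part of the quotient has dimension at most $n+1$, and the $n+1$ words of length $n$ span it.
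\end{proof}

\begin{definition}
Put $\cP=\K\langle y_1,y_2\rangle$ and $\cQ=\K\langle y_3,y_4\rangle$. A word is {\it normal} if it is a word in $\cP$ followed by a word in $\cQ$; either factor may be empty. A {\it syllable} of a word is a maximal block of equal consecutive letters. A word is {\it alternating} if all its syllables have length one. Let $\cP_r$ (resp.\ $\cQ_r$) be the span of the words in $\cP$ (resp.\ $\cQ$) with at most $r$ syllables.
\end{definition}

By (\ref{eq:power}), the entries of $T(w)$ involve only words obtained from $w$ by changing the exponents of its syllables, possibly to zero. So $\cP,\cQ,\cP_r,\cQ_r$ and their products are stable.

\begin{prop}\label{prop:basis}
We have $\cF=\cP\cQ\oplus\cJ$.
\end{prop}
\begin{proof}
Call a pair of syllables of a word an inversion if the earlier one lies in $\cQ$ and the later one in $\cP$. A word that is not normal has an inversion formed by adjacent syllables $y_k^my_j^n$. By Proposition \ref{prop:two}, modulo $\cJ$ we may replace these by a combination of the $y_j^iy_k^{m+n-i}$. Each resulting word has fewer syllables, or equally many syllables and fewer inversions. By induction $\cF=\cP\cQ+\cJ$.

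Let $H(t)$ be the Hilbert series of $\cF/\cJ$. This algebra has four generators and four quadratic defining relations. The Golod--Shafarevich inequality \cite{GS} therefore gives $(1-4t+4t^2)H(t)\ge1$ coefficientwise. Multiplying by the series $(1-2t)^{-2}$, whose coefficients are positive, we get $H(t)\ge(1-2t)^{-2}$. The latter series counts the normal words. Hence the sum is direct.
\end{proof}

\section{Linear independence of the normal words}\label{sec:indep}

Still under Assumption \ref{assump}, we study $\cI\cap\cP\cQ$. The first lemma follows the pattern of Tarasov's argument \cite{Tar}.

\begin{lemma}\label{lem:tarasov}
Let $f\in\cF$ be nonzero with $T_{12}f=0$. Suppose that $z_k/z_j\notin\{q^4,q^6,q^8,\ldots\}$ whenever the letters $y_j,y_k$ occur in $f$. Then some alternating word appears in $f$.
\end{lemma}
\begin{proof}
Among the words of $f$, choose one with the largest number $r$ of syllables. We may assume $r\ge1$. Let $y_{j_1},\ldots,y_{j_r}$ be the letters of its syllables. Identify the span of all words having this sequence of syllable letters with $M_{j_1}\otimes\cdots\otimes M_{j_r}$, where $M_j=\K[y_j]/\K$.

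The entries of $(1-\omega_j)T$ preserve $\K$, so they give a $2\times2$ matrix $\ell_j$ of operators on $M_j$, polynomial in $u$. Let $t$ be the matrix product $\ell_{j_1}\cdots\ell_{j_r}$, with each factor acting on its own tensor factor. By the maximality of $r$, the other words of $f$ contribute nothing to this span under $T_{12}$. So the component of $f$ in the span is killed by $t_{12}$. It suffices to show that the kernel of $t_{12}$ is spanned by $y_{j_1}\otimes\cdots\otimes y_{j_r}$.

We use induction on $r$; the case $r=1$ is clear from (\ref{eq:power}). Let $r>1$, and put $j=j_1$ and $t'=\ell_{j_2}\cdots\ell_{j_r}$. Then
\[
t_{12}=(\ell_j)_{11}\otimes t'_{12}+(\ell_j)_{12}\otimes t'_{22}.
\]
Suppose that $t_{12}$ kills $\sum_{n=1}^py_j^n\otimes g_n$, where $g_p\ne0$. The coefficient of $y_j^p$ shows that $t'_{12}g_p=0$. By induction $g_p$ is a multiple of $y_{j_2}\otimes\cdots\otimes y_{j_r}$. Since $(\ell_k)_{12}$ kills $y_k\in M_k$, we get $t'_{22}g_p=\delta_{j_2}\cdots\delta_{j_r}g_p$. If $p\ge2$, the coefficient of $y_j^{p-1}$ gives
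\[
(q^{1-p}-q^{p-1}\omega_j)\,t'_{12}g_{p-1}=\qn p\,\delta_{j_2}\cdots\delta_{j_r}g_p.
\]
The left side vanishes at $u=q^{2-2p}/z_j$. Hence so does $\delta_k$ for some $k\in\{j_2,\ldots,j_r\}$. This means $z_k/z_j=q^{2p}$, contrary to the hypothesis. Therefore $p=1$.
\end{proof}

Next we look at the poles of $T$.

\begin{lemma}\label{lem:pole}
Let $j\neq k$ and $r\ge0$. Put $e=r+1$ if $z_j\ne z_k$, and $e=2r+1$ if $z_j=z_k$. The matrix $T((y_jy_k)^ry_j)$ has a pole of order $e$ at $u=1/z_j$. Its leading coefficient is a nonzero scalar multiple of
\[
\begin{pmatrix}1\\-y_j\end{pmatrix}Z_{jk}^r\begin{pmatrix}y_j&1\end{pmatrix}.
\]
If $w$ is a word in $y_j,y_k$ with at most $2r$ syllables, then the pole of $T(w)$ at $1/z_j$ has order less than $e$.
\end{lemma}
\begin{proof}
By (\ref{eq:power}), a syllable in the letter $y_i$ contributes at most a simple pole, located at $1/z_i$. This gives the last assertion. The value of $(1-\omega_j)T(y_j)$ at $1/z_j$ is $-h(1,-y_j)^t(y_j,1)$. If $z_j\ne z_k$, then by (\ref{eq:Zexp}),
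\[
(y_j,1)\,T(y_k)\,(1,-y_j)^t=(z_j-z_k)^{-1}Z_{jk}\qquad\text{at }u=1/z_j.
\]
If $z_j=z_k$, then
\[
(y_j,1)(1,-y_k)^t\,(y_k,1)(1,-y_j)^t=-(y_j-y_k)^2=-(hz_j)^{-1}Z_{jk}.
\]
In either case, multiplying the leading terms of the factors gives the result.
\end{proof}

\begin{prop}\label{prop:noalt}
No alternating word appears in a homogeneous element of $\cI\cap\cP\cQ$.
\end{prop}
\begin{proof}
Suppose that an alternating word $w'w''$ appears with coefficient $1$ in such an element $f$, where $w'\in\cP$ and $w''\in\cQ$. Choose nonempty words $p'\in\cP$ and $p''\in\cQ$ such that $p'w'$ and $w''p''$ are alternating of odd length. Write
\[
p'w'=(y_jy_k)^ry_j,\qquad w''p''=(y_ly_m)^sy_l,
\]
where $\{j,k\}=\{1,2\}$ and $\{l,m\}=\{3,4\}$. Abbreviate $v=w''p''$. We claim that
\begin{equation}\label{eq:g}
g:=p'fp''\in(y_jy_k)^ry_j\,v+\cP_{2r}\cQ+\cP\cQ_{2s}.
\end{equation}
Let $v'v''$ be another word of $f$, with $v'\in\cP$ and $v''\in\cQ$. If $v'$ has fewer syllables than $w'$, or $v''$ has fewer than $w''$, then $p'v'v''p''$ lies in $\cP_{2r}\cQ+\cP\cQ_{2s}$. Otherwise, since $f$ is homogeneous, $v',v''$ are alternating and have the same lengths as $w',w''$. If $v'\ne w'$, then $v'$ begins with the last letter of $p'$, so $p'v'\in\cP_{2r}$. If $v''\ne w''$, then likewise $v''p''\in\cQ_{2s}$. This proves (\ref{eq:g}).

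Take $e$ as in Lemma \ref{lem:pole}. Let $g_1$ be the coefficient of $(1-\omega_j)^{-e}$ in the Laurent expansion of $T_{12}g$ at $u=1/z_j$. Then $g_1\in\cI$ by Proposition \ref{prop:stable}. On $\cQ$ the map $T$ is regular at $1/z_j$, by (\ref{eq:ratio}). So $\cP_{2r}\cQ$ contributes nothing to $g_1$. The contribution of $\cP\cQ_{2s}$ stays in $\cP\cQ_{2s}$. By Lemma \ref{lem:pole}, the first term of (\ref{eq:g}) contributes a nonzero multiple of
\[
Z_{12}^r\,(y_jT_{12}v+T_{22}v)\big|_{u=1/z_j}.
\]
Here $T_{12}v$ has degree $2s$, so its value lies in $\cQ_{2s}$. Modulo $\cQ_{2s}$,
\[
T_{22}v\equiv\Bigl(\frac{\delta_l}{1-\omega_l}\Bigr)^{s+1}\Bigl(\frac{\delta_m}{1-\omega_m}\Bigr)^{s}v,
\]
and the scalar is nonzero at $u=1/z_j$ by (\ref{eq:ratio}). After rescaling,
\[
g_1\in Z_{12}^r\,v+\cP\cQ_{2s}.
\]

Now expand $T_{12}g_1$ at $u=1/z_l$, where $T$ is regular on $\cP$. Let $e'$ be the order of the pole of $T(v)$ there, and take the coefficient of $(1-\omega_l)^{-e'}$. By Lemma \ref{lem:pole}, $\cP\cQ_{2s}$ contributes nothing. By Lemma \ref{lem:Z},
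\[
T_{12}(Z_{12}^rv)=\Bigl(\frac{\alpha_1\alpha_2}{(1-\omega_1)(1-\omega_2)}\Bigr)^rZ_{12}^r\,T_{12}v.
\]
The scalar is again nonzero at $1/z_l$ by (\ref{eq:ratio}). Thus the coefficient is a nonzero multiple of $Z_{12}^rZ_{34}^s$, and it lies in $\cI$. But
\begin{equation}\label{eq:epsZ}
\varepsilon(Z_{12})=-\varepsilon(Z_{34})=h(a-a^{-1})(b-b^{-1})\ne0,
\end{equation}
which contradicts $\varepsilon(\cI)=0$.
\end{proof}

\section{The exceptional parameters}\label{sec:extra}

In this section we keep Assumption \ref{assump} and show that a failure of (C2) produces a new relation. For admissible $u_1,\ldots,u_d$, let $V(u_1,\ldots,u_d)$ be the frame obtained by doubling the trivial frame at $u_1,\ldots,u_d$ in turn. It has dimension $2^d$, and $U_0^{(1)}$ has dimension one.

For any frame with $\dim U_0^{(1)}=1$, define $\zeta_i$ as in Lemma \ref{lem:class}, and put
\[
\nu_i=\frac{\zeta_i}{\qn1^2\cdots\qn i^2},\quad \mu_k=abq^{2k}+(ab)^{-1}q^{-2k},\quad P(\lambda)=\sum_{i=0}^d\nu_i\prod_{k=0}^{d-i-1}(\mu_k-\lambda).
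\]
The polynomial $P$ has degree $d$ and leading coefficient $(-1)^d$, and it determines the $\zeta_i$. It is essentially the Drinfel'd polynomial of Ito and Terwilliger \cite{ITdrin}. The next lemma adapts their argument in \cite{ITqR} to our frames.

\begin{lemma}\label{lem:subq}
The frame $V(u_1,\ldots,u_d)$ has $P(\lambda)=\prod_{i=1}^d(u_i+u_i^{-1}-\lambda)$. Every member of $\cC$ is isomorphic to a subquotient of such a frame.
\end{lemma}
\begin{proof}
Consider the double at $u$ of a frame of diameter $d$ with $U_0^{(1)}=\K v$. Take $j=1$ and $1\le i\le d+1$, and put $c=q^{d+1-i}$. We have $h\sum_{k=0}^{i-1}q^{\pm(d-2k)}=\qn ic^{\pm1}$. So (\ref{eq:RL}) yields
\begin{align*}
(R')^iv^\sharp&=q^i(R^iv)^\sharp+q^{i-1}\qn i\bigl((ac)^{-1}-u^{-1}bc\bigr)(R^{i-1}v)^\flat,\\
(L')^i(R^iv)^\sharp&=q^{-i}\zeta_iv^\sharp,\\
(L')^i(R^{i-1}v)^\flat&=q^{1-i}\qn i\bigl(uac-(bc)^{-1}\bigr)\zeta_{i-1}v^\sharp,
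\end{align*}
where $\zeta_{d+1}=0$. Hence $\nu'_i=\nu_i+(u+u^{-1}-\mu_{d+1-i})\nu_{i-1}$. This says that the polynomial of the double is $(u+u^{-1}-\lambda)P(\lambda)$, which proves the first assertion.

Let $\Phi\in\cC$, and factor its polynomial as $\prod_i(u_i+u_i^{-1}-\lambda)$. We have $P(z_3+z_4)=P(\mu_0)=\nu_d\ne0$. By (\ref{eq:diff}),
\[
(\theta_0-\theta_k)(\theta_0^*-\theta_k^*)=\qn k^2(\mu_{d-k}-z_1-z_2),
\]
so (\ref{eq:ineq}) says that $P(z_1+z_2)\ne0$. Therefore the $u_i$ are admissible. Take a composition series of $V(u_1,\ldots,u_d)$ under $A,A^*$. By Lemma \ref{lem:frame}, the composition factor with $U_0^{(1)}\neq0$ is a member of $\cC$ of diameter $d$. It has the same $\zeta_i$ as $V(u_1,\ldots,u_d)$, and hence the same as $\Phi$. By Lemma \ref{lem:class} it is isomorphic to $\Phi$.
\end{proof}

\begin{prop}\label{prop:extra}
Let $\{j,k\}$ be $\{1,2\}$ or $\{3,4\}$, and suppose that $z_k=q^{2p}z_j$ for an integer $p\ge2$. Put $Z=Z_{jk}$, and define $W$ by {\rm (\ref{eq:W})} with $n=p+1$. Then $ZW-WZ$ lies in $\cI$ but not in $\cJ$.
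\end{prop}
\begin{proof}
The word $y_jy_ky_j^py_k$ appears in $ZW$, because $q^{-1}z_j\ne qz_k$. It does not appear in $WZ$, because $p\ge2$. So $ZW-WZ$ is a nonzero element of $\cP$ or $\cQ$. By Proposition \ref{prop:basis} it is not in $\cJ$.

By Lemmas \ref{lem:Z} and \ref{lem:W}, if $v$ is a common eigenvector of $Z,W$ in a frame, then $(0,v)^t$ is a common eigenvector in the double. The eigenvalue of $Z$ is multiplied by
\[
\chi(u)=\frac{\delta_j\delta_k}{(1-\omega_j)(1-\omega_k)}.
\]
So $V(u_1,\ldots,u_d)$ has a common eigenvector on which $Z$ acts as $\varepsilon(Z)\prod_i\chi(u_i)$. By (\ref{eq:epsZ}), $\varepsilon(Z)\ne0$.

The tuples for which $V(u_1,\ldots,u_d)$ is irreducible form a Zariski open set by Burnside's theorem. This set is nonempty by Lemma \ref{lem:irred}. So for a generic tuple, all $2^d$ frames $V(u_1^{\pm1},\ldots,u_d^{\pm1})$ belong to $\cC$. They share the same polynomial $P$, and are therefore isomorphic by Lemma \ref{lem:class}. Consequently $V(u_1,\ldots,u_d)$ contains $2^d$ common eigenvectors of $Z,W$, with $Z$-eigenvalues $\varepsilon(Z)\prod_i\chi(u_i^{\pm1})$.

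The function $\chi(u)/\chi(u^{-1})$ is not constant, since it equals $q^4$ at $0$ and $q^{-4}$ at $\infty$. Hence these $2^d$ eigenvalues are distinct for a generic tuple, and the eigenvectors form a basis. Thus $Z,W$ commute on $V(u_1,\ldots,u_d)$ for generic tuples. The matrix entries of $Z,W$ are regular functions on the set of admissible tuples, so $Z,W$ commute for all admissible tuples. By Lemma \ref{lem:subq} they commute on every member of $\cC$.
\end{proof}

\section{How $K,B,K^\dn,B^\dn$ are related}\label{sec:main}

We now prove the main results. Here $q,a,b$ are any nonzero scalars with $q^4\ne1$.

\begin{thm}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[\rm (i)] the four quadratic equations generate the ideal of relations among $K,B,K^\dn,B^\dn$, that is, $\cI=\cJ$;
\item[\rm (ii)] conditions {\rm (C1)} and {\rm (C2)} hold.
\end{enumerate}
When they hold, the normal words form a basis for $\cF/\cI$, and the degree $n$ part of $\cF/\cI$ has dimension $(n+1)2^n$.
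\end{thm}
\begin{proof}
Note that $z_1/z_2=a^2b^{-2}$ and $z_4/z_3=a^2b^2$. So (i) implies (ii), by Lemma \ref{lem:notC1} and Proposition \ref{prop:extra}.

Assume (ii). By (C2) and (\ref{eq:ratio}), no ratio $z_k/z_j$ is among $q^4,q^6,\ldots$. Suppose that $\cI\cap\cP\cQ\ne0$. By Corollary \ref{cor:min}, this space contains a nonzero homogeneous $f$ with $T_{12}f=0$. By Lemma \ref{lem:tarasov} an alternating word appears in $f$, contradicting Proposition \ref{prop:noalt}. Hence $\cI\cap\cP\cQ=0$. Since $\cJ\subseteq\cI$ and $\cF=\cP\cQ\oplus\cJ$, we obtain (i) and the final assertion.
\end{proof}

\begin{thm}\label{thm:free}
The maps $K,B^\dn$ satisfy no nonzero relation if and only if {\rm (C1)} holds and $a^2b^{-2}\notin\{q^{\pm4},q^{\pm6},\ldots\}$. The same is true of $B,K^\dn$, with $a^2b^2$ in place of $a^2b^{-2}$.
\end{thm}
\begin{proof}
The first statement concerns the condition $\cI\cap\cP=0$. Necessity follows from Lemma \ref{lem:notC1} and Proposition \ref{prop:extra}. For sufficiency, repeat the last proof with $\cP$ in place of $\cP\cQ$. Only the letters $y_1,y_2$ then enter Lemma \ref{lem:tarasov}. The second statement follows from the first by reversing the list $\{V_i\}$.
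\end{proof}

\begin{note}
These theorems concern polynomial relations; we have not determined the relations that involve inverses of the split maps. When (C2) fails, we have not found a generating set for $\cI$.
\end{note}

\section{How $A,A^*$ and the split maps are related}\label{sec:six}

In this section we enlarge our list of maps to $A,A^*,K,B,K^\dn,B^\dn$. Put $[3]_q=q^2+1+q^{-2}$. By \cite[Theorem 10.1]{ITT}, each member of $\cC$ satisfies the $q$-Dolan/Grady relations
\begin{equation}\label{eq:DG}
\begin{aligned}
A^3A^*-[3]_qA^2A^*A+[3]_qAA^*A^2-A^*A^3&=\qn2^2(A^*A-AA^*),\\
A^{*3}A-[3]_qA^{*2}AA^*+[3]_qA^*AA^{*2}-AA^{*3}&=\qn2^2(AA^*-A^*A).
\end{aligned}
\end{equation}
The left sides are the $q$-Serre elements.

Let $\cG=\bigoplus_m\cG_m$ be the free algebra on the symbols $A,A^*$, graded by length. For a word $w$, let $|w|$ be the number of its letters $A$ minus the number of its letters $A^*$. Define linear maps on $\cG$ by
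\[
\partial w=\sum_{w=w'Aw''}q^{|w'|-|w''|}w'w'',\qquad \partial^*w=\sum_{w=w'A^*w''}q^{|w''|-|w'|}w'w''.
\]
Up to a power of $q$ that depends only on $|w|$, these are the usual skew derivations for $U_q^+(\widehat{\mathfrak{sl}}_2)$. We use Rosso's theorem that this algebra embeds in the $q$-shuffle algebra (\cite[Theorem 15]{Rosso}; see also \cite[Section 4]{Talt}), in the following form.

\begin{lemma}\label{lem:rosso}
Assume that $\K$ has characteristic zero and $q$ is not a root of unity. An element of $\cG_m$ that is killed by every product of $m$ factors taken from $\partial,\partial^*$ lies in the ideal generated by the $q$-Serre elements.
\end{lemma}

\begin{thm}\label{thm:six}
Assume that $\K$ has characteristic zero and that {\rm (C1)} holds. The ideal of relations among $A,A^*,K,B,K^\dn,B^\dn$ is generated by {\rm (\ref{eq:weyl})}, {\rm (\ref{eq:DG})}, and $\cI$. If {\rm (C2)} also holds, then it is generated by the eight equations {\rm (\ref{eq:weyl})}, the two equations {\rm (\ref{eq:DG})}, and the four quadratic equations.
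\end{thm}
\begin{proof}
Using (\ref{eq:weyl}), move the symbols $A,A^*$ to the left in each word. It then suffices to consider the space $\cN$ of elements $\sum_i o_i\otimes f_i\in\cG\otimes(\cF/\cI)$ such that $\sum_io_if_i$ vanishes throughout $\cC$. We must show that $\cN\subseteq\mathcal D\otimes(\cF/\cI)$, where $\mathcal D$ is the ideal of $\cG$ defined by (\ref{eq:DG}). In this proof, degree means degree in $\cG$. Let $\cN_m$ consist of the degree $m$ components of the elements of $\cN$ of degree at most $m$. By the definition of $\cI$ we have $\cN_0=0$.

Let $g\in\cN$ have degree at most $m$, where $m\geq1$, and let $g_m$ be its degree $m$ component. Evaluate $g$ on doubles, in the form (\ref{eq:gauge}). In this form the matrix $T(f)$ is regular at $s=0$, with value ${\rm diag}(\sigma^{-1}f,\sigma f)$. As in Proposition \ref{prop:stable}, every Laurent coefficient at $s=0$ of every entry of the resulting matrix lies in $\cN$.

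Consider the coefficient of $s^{-1}$ in the $(1,2)$-entry. Each of its terms uses at least one off-diagonal entry of (\ref{eq:gauge}), so it has degree at most $m-1$. A term of degree $m-1$ comes from $g_m$ and uses exactly one such entry, namely the entry $hs^{-1}$ of $A'$. These terms add up to $h(\partial\otimes\sigma)g_m$. The $(2,1)$-entry gives $h(\partial^*\otimes\sigma^{-1})g_m$ in the same way. Hence $\partial\otimes\sigma$ and $\partial^*\otimes\sigma^{-1}$ send $\cN_m$ into $\cN_{m-1}$.

Since $\cN_0=0$ and $\sigma$ is invertible, every product of $m$ factors $\partial\otimes1$, $\partial^*\otimes1$ kills $g_m$. By Lemma \ref{lem:rosso}, $g_m$ is the degree $m$ component of an element of $\mathcal D\otimes(\cF/\cI)$ of degree at most $m$. Subtract that element from $g$ and use induction on $m$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section{Tridiagonal pairs of arbitrary type}\label{sec:all}

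We end by removing the $q$-Racah hypothesis from (\ref{eq:BC}). The method is specialization, as in \cite[Section 4]{INT}. We make no claim of completeness in this generality.

Let $\Phi$ be any TD system of diameter $d\ge2$ over any field $\mathbb F$. Write $U_i=U_i^{(1)}$ and $U_i^\Downarrow=U_i^{(3)}$. By \cite[Theorem 4.6]{ITT} these are decompositions of $V$, with $(A-\theta_i)U_i\subseteq U_{i+1}$ and $(A-\theta_{d-i})U_i^\Downarrow\subseteq U^\Downarrow_{i+1}$. By \cite[Theorem 11.1]{ITT} there is $\beta\in\mathbb F$ such that
\begin{equation}\label{eq:rec}
\theta_{i-2}-\theta_{i+1}=(\beta+1)(\theta_{i-1}-\theta_i)\qquad(2\le i\le d-1).
\end{equation}
Put $\Omega=\mathbb F[x]/(x^2-\beta x+1)$ and $(i)_x=1+x+\cdots+x^{i-1}$. Let $X$ and $Y$ be the $\Omega$-linear maps on $\Omega\otimes V$ that act as $(i)_x$ on $U_i$ and on $U_i^\Downarrow$, respectively.

The elements $(0)_x,\ldots,(d)_x$ are distinct, so $X$ and $Y$ determine the two decompositions. Indeed, by (\ref{eq:rec}), the linear functional on $\Omega$ with $1\mapsto\theta_1-\theta_0$ and $x\mapsto\theta_2-\theta_1$ sends $(i)_x$ to $\theta_i-\theta_0$.

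\begin{thm}\label{thm:all}
With the above notation, put $N=X-Y$ and $m=\lfloor d/2\rfloor$. If $d$ is even, then
\[
(\theta_{m-1}-\theta_{m+1})(NY-xXN-N)+(1+x)(\theta_{m-1}-\theta_m)N^2=0.
\]
If $d$ is odd, then
\[
(1+x)(\theta_m-\theta_{m+1})(NY-xXN-N)+x(\theta_{m-1}-\theta_{m+1})N^2=0.
\]
In each equation at least one of the two coefficients is a unit of $\Omega$.
\end{thm}
\begin{proof}
The last assertion holds because $x$ is a unit and the $\theta_i$ are distinct. Let $\mathcal R=\Z[\xi^{\pm1},t_0,t_1,t_2]$, where $\xi,t_0,t_1,t_2$ are indeterminates. Define $t_3,\ldots,t_d$ by the recurrence (\ref{eq:rec}) with $\beta=\xi+\xi^{-1}$. There is a ring homomorphism $\mathcal R\to\Omega$ with $\xi\mapsto x$ and $t_i\mapsto\theta_i$.

Fix $i\le d/2$. The polynomials in $\mathcal R[\lambda]$ of degree at most $d-2i$ have the two bases
\[
\tau_r=\prod_{k=0}^{r-1}(\lambda-t_{i+k}),\qquad\eta_r=\prod_{k=0}^{r-1}(\lambda-t_{d-i-k})\qquad(0\le r\le d-2i).
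\]
Define $\mathcal R$-linear maps by $\widehat X\tau_r=(i+r)_\xi\tau_r$ and $\widehat Y\eta_r=(i+r)_\xi\eta_r$. Let $v\in U_i\cap U_i^\Downarrow$. After specializing the coefficients, $\tau_r(A)v\in U_{i+r}$ and $\eta_r(A)v\in U^\Downarrow_{i+r}$. So the map $g\mapsto g(A)v$ intertwines $\widehat X,\widehat Y$ with $X,Y$. By Nomura's refinement of the split decomposition \cite[Theorem 4.8]{Nom}, the vectors $\tau_r(A)v$ span $V$ as $i,r,v$ vary. It therefore suffices to prove the equation for $\widehat X,\widehat Y$, with $\xi,t_k$ in place of $x,\theta_k$. We may assume $d>2i$, since otherwise $\widehat X=\widehat Y$.

Work over the algebraic closure of the fraction field of $\mathcal R$. There we can write
\[
\xi=q^{-2},\qquad t_k=c+\gamma(aq^{d-2k}+a^{-1}q^{2k-d}),
\]
with $q,a,c,\gamma$ algebraically independent over $\mathbb Q$. By Lemma \ref{lem:irred} there is a TD system of diameter $d-2i$ with parameters $q,a,a$. Let $A_0$ be its first map, and let $v_0\neq 0$ lie in its space $U_0^{(1)}$. The map $g\mapsto g(c+\gamma A_0)v_0$ is injective on our space of polynomials, because $\zeta_{d-2i}\ne0$. It intertwines
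\[
q^d(1+(\xi-1)\widehat X),\qquad q^d(1+(\xi-1)\widehat Y)
\]
with the maps $K,B$ of that system. With $D=K-B$, equation (\ref{eq:BC}) can be written as
\[
(a-a^{-1})(DB-\xi KD)+(a-\xi a^{-1})D^2=0.
\]
Substitute, divide by $q^{2d}(\xi-1)^2$, and put $\widehat N=\widehat X-\widehat Y$. We obtain
\[
\widehat N\widehat Y-\xi\widehat X\widehat N-\widehat N+\rho\widehat N^2=0,\qquad\rho=\frac{a-\xi a^{-1}}{a-a^{-1}}.
\]
By (\ref{eq:diff}),
\[
\rho=\frac{(1+\xi)(t_{m-1}-t_m)}{t_{m-1}-t_{m+1}}\quad(d\text{ even}),\qquad
\rho=\frac{\xi(t_{m-1}-t_{m+1})}{(1+\xi)(t_m-t_{m+1})}\quad(d\text{ odd}).
\]
Clearing denominators gives the required identity over $\mathcal R$.
\end{proof}

\begin{note}
One may specialize $x$ to any root of $x^2-\beta x+1$. In the $q$-Racah case, $x=q^{-2}$ recovers (\ref{eq:BC}). For $\beta=2$ and $x=1$, the maps $X,Y$ act as $i$ on $U_i,U_i^\Downarrow$. For $\beta=-2$, the Bannai--Ito case, setting $x=-1$ makes the eigenvalues collide. This is why we keep the ring $\Omega$, which in that case is the ring of dual numbers.
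\end{note}

\begin{thebibliography}{99}

\bibitem{Bas} P.~Baseilhac. A family of tridiagonal pairs and related symmetric functions. {\it J. Phys. A} 39 (2006); arXiv:math-ph/0604035.

\bibitem{BC1} S.~Bockting-Conrad. Two commuting operators associated with a tridiagonal pair. {\it Linear Algebra Appl.} 437 (2012); arXiv:1110.3434.

\bibitem{BC2} S.~Bockting-Conrad. Tridiagonal pairs of $q$-Racah type, the double lowering operator $\psi$, and the quantum algebra $U_q(\mathfrak{sl}_2)$. {\it Linear Algebra Appl.} 445 (2014); arXiv:1307.7410.

\bibitem{BC3} S.~Bockting-Conrad. Some $q$-exponential formulas involving the double lowering operator $\psi$ for a tridiagonal pair. arXiv:1907.01157.

\bibitem{BC4} S.~Bockting-Conrad. Tridiagonal pairs of Racah type, the double lowering operator $\Psi$, and the universal enveloping algebra $U(\mathfrak{sl}_2)$. Lecture at TerwilligerFest, 2025.

\bibitem{BCT} S.~Bockting-Conrad and P.~Terwilliger. The algebra $U_q(\mathfrak{sl}_2)$ in disguise. {\it Linear Algebra Appl.} 459 (2014); arXiv:1307.7572.

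\bibitem{GS} E.~S.~Golod and I.~R.~Shafarevich. On the class field tower. {\it Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964).

\bibitem{INT} T.~Ito, K.~Nomura, and P.~Terwilliger. A classification of sharp tridiagonal pairs. {\it Linear Algebra Appl.} 435 (2011); arXiv:1001.1812.

\bibitem{ITT} T.~Ito, K.~Tanabe, and P.~Terwilliger. Some algebra related to $P$- and $Q$-polynomial association schemes. In {\it Codes and Association Schemes}, Amer. Math. Soc., 2001, 167--192; arXiv:math/0406556.

\bibitem{ITaug} T.~Ito and P.~Terwilliger. The augmented tridiagonal algebra. {\it Kyushu J. Math.} 64 (2010).

\bibitem{ITdrin} T.~Ito and P.~Terwilliger. The Drinfel'd polynomial of a tridiagonal pair. {\it J. Combin. Inform. System Sci.} 34 (2009).

\bibitem{ITqR} T.~Ito and P.~Terwilliger. Tridiagonal pairs of $q$-Racah type. {\it J. Algebra} 322 (2009); arXiv:0807.0271.

\bibitem{Molev} A.~Molev. {\it Yangians and Classical Lie Algebras}. Amer. Math. Soc., 2007.

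\bibitem{Nom} K.~Nomura. A refinement of the split decomposition of a tridiagonal pair. {\it Linear Algebra Appl.} 403 (2005), 1--23.

\bibitem{NT} K.~Nomura and P.~Terwilliger. The structure of a tridiagonal pair. {\it Linear Algebra Appl.} 429 (2008).

\bibitem{Rosso} M.~Rosso. Quantum groups and quantum shuffles. {\it Invent. Math.} 133 (1998).

\bibitem{Tar} V.~O.~Tarasov. Irreducible monodromy matrices for the $R$-matrix of the $XXZ$ model and local lattice quantum Hamiltonians. {\it Theoret. and Math. Phys.} 63 (1985).

\bibitem{TL} P.~Terwilliger. Tridiagonal pairs of $q$-Racah type, the Bockting operator $\psi$, and $L$-operators for $U_q(L(\mathfrak{sl}_2))$. {\it Ars Math. Contemp.} 14 (2018), 55--65; arXiv:1608.07613.

\bibitem{Talt} P.~Terwilliger. The alternating PBW basis for the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$. arXiv:1902.00721.

\bibitem{Ttwist} P.~Terwilliger. Twisting finite-dimensional modules for the $q$-Onsager algebra $\mathcal O_q$ via the Lusztig automorphism. arXiv:2005.00457.

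\bibitem{Ttet} P.~Terwilliger. Tridiagonal pairs of $q$-Racah type and the $q$-tetrahedron algebra. arXiv:2006.02511.

\end{thebibliography}

\end{document}
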